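\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\OP}{O_{\prob}}
\newcommand{\Term}{\mathit{Term}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

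\title{A Short Proof of the Polynomial--Exponential Dichotomy for VASS MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A VASS MDP is a finite Markov decision process whose transitions update integer counters. It terminates when a counter drops below zero. Ajdar\'ow recently showed that its termination time from counters of size $n$ is, with high probability, either below every superpolynomial function (polynomial, if the system is DAG-like) or at least $2^{n^{1/2-\varepsilon}}$ under some strategy, and that the two cases can be told apart in polynomial time. We give a short, self-contained proof from one supermartingale estimate, one application of Farkas' lemma and Bernstein's inequality. It also raises the lower bound to the optimal $2^{\Omega(n)}$, which answers a question left open there. The same holds for individual counters and transitions of strongly connected systems. For individual counters and transitions of general systems, the original statement is false. We give a counterexample and prove a corrected dichotomy.
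\end{abstract}

\section{Introduction}

\textbf{Probabilistic Programs \& VASS:} A program with unbounded integer variables can be over-approximated by a \emph{vector addition system with states} (VASS), in which variables become counters and tests become non-deterministic choices. If the program also tosses coins, the result is a \emph{VASS MDP}. Upper bounds on the resources used by this abstraction are then valid for the program.

\smallskip\noindent
\textbf{Termination Complexity:} Expected values describe such systems poorly. A symmetric random walk started at $n$ needs infinite expected time to become negative, although most of its runs take about $n^2$ steps. The \emph{asymptotic estimates} of Ajdar\'ow and Ku\v{c}era~\cite{AK23} are bounds that hold with probability tending to one, and they assign this walk the complexity $n^2$.

\smallskip\noindent
\textbf{Our Setting:} Non-determinism is demonic, and all counters start at $n$. We measure the time until some counter is negative, the largest value of a given counter, and the number of uses of a given transition.

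\begin{example}\label{ex-coins}
Two counters $x,y$ hold $n$ tokens each. A strategy repeatedly picks one of two coins, and the toss moves a token from $x$ to $y$ or from $y$ to $x$. If one coin is fair and the other favours $y$, then $x$ is a supermartingale and the run ends in about $n^2$ steps at most. If the coins have biases $\frac23$ and $\frac13$, then any random drift can be undone, and the run can be kept alive for $2^{\Omega(n)}$ steps. It still ends within $2^{O(n)}$ steps with high probability, because $2n+1$ consecutive moves in one direction terminate it.
\end{example}

\noindent
\textbf{Our Contribution:} We reprove the main theorem of Ajdar\'ow~\cite{A26} with the same polynomial degrees, and with the lower bound $2^{n^{1/2-\varepsilon}}$ improved to $2^{\Omega(n)}$ (Theorem~\ref{thm-main}). Whether $\sqrt n$ can be improved was asked in~\cite{A26}. Example~\ref{ex-coins} shows that $2^{\Omega(n)}$ is optimal. One part of the original statement, on single counters and transitions of systems that are not strongly connected, is false (Lemma~\ref{lem-limits}). There we prove that exponential growth occurs with probability bounded away from zero.

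The main simplification is in the lower bound. The proof in~\cite{A26} decomposes a computation into interleaved Markov chains, splits each into a deterministic and a probabilistic part, compares two vector spaces, and analyses a strategy with nine events and eight auxiliary exponents. We replace all of this by two observations.
\begin{itemize}
\item Once no ranking function gives new information, Farkas' lemma says that \emph{every} error vector can be compensated by a flow of proportional size (Lemma~\ref{lem-dual}).
\item One memoryless randomized strategy realizes a positive flow of size $\Theta(n)$ up to a small relative error, except with probability $2^{-\Omega(n)}$ (Lemma~\ref{lem-block}).
\end{itemize}
Our strategy plays in blocks, and each block compensates the error of the preceding one. The errors then telescope. For the upper bound, a direct second-moment computation replaces the classification of one-dimensional VASS MDPs from~\cite{AK23}.

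\smallskip\noindent
\textbf{Related Work:} For VASS without probabilities, the dichotomy is due to Leroux~\cite{L18}, and Zuleger~\cite{Z20} computes the exact degree in the strongly connected case. Both refine the pruning procedure of Kosaraju and Sullivan~\cite{KS88}. We take from~\cite{Z20} the local copies of bounded counters and the rounds of geometrically growing length. Linear bounds for VASS MDPs were obtained from supermartingales and linear programming duality in~\cite{BCKNV19,AK23}.

The closest works are~\cite{A26} and its predecessor~\cite{A25}. The latter treats strongly connected systems, has the same lower estimate $2^{\sqrt n}$, and also computes exact degrees, which we do not attempt. Our pruning rule, the tripling of the degree in each pruning step, and the idea of cancelling random drift by an additional flow all follow~\cite{A26}. Replanning at regular intervals to track a fluid solution is a familiar idea in queueing networks~\cite{M00}. Types come from~\cite{AK23}. Tracking exponentially large counters along a path of components comes from~\cite{AK21}, and our hardness argument is a simple variant of a reduction given there. We use no result of these papers in our proofs.

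\section{Preliminaries}

We write $\vec n$ for the vector with all entries $n$, and $\one_i$ for the $i$-th unit vector. Vectors are compared entrywise. We put $\|\by\|=\sum_i|\by(i)|$ and $\by(I)=\sum_{i\in I}\by(i)$. A function is \emph{superpolynomial} if it is in $\Omega(n^j)$ for every $j$.

\subsection{VASS Markov Decision Processes}

\begin{definition}
A \emph{VASS MDP} $\A$ has finite sets $C$ of \emph{counters}, $Q\neq\emptyset$ of \emph{states} and $T$ of \emph{transitions}. A transition $t$ has a source state, a target state and an \emph{update} $\bu_t\in\mathbb{Z}^C$. The transitions leaving and entering $p$ form the sets $\Out(p)\ne\emptyset$ and $\In(p)$. Each state is \emph{non-deterministic} or \emph{probabilistic}. A probabilistic state $p$ carries a distribution $P$ on $\Out(p)$ with positive rational values.
\end{definition}

Let $d=|C|$, and let $U\ge1$ bound all $|\bu_t(c)|$. For $H\subseteq C$, the system $\A-H$ is obtained by deleting the counters in $H$. We allow parallel transitions with equal updates, so $\A-H$ has the same transitions as $\A$.

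A \emph{configuration} $p\bv$ consists of a state and a vector $\bv\in\mathbb{Z}^C$. A \emph{computation} is a sequence $p_0\bv_0,t_0,p_1\bv_1,t_1,\dots$ in which $t_i$ leads from $p_i$ to $p_{i+1}$ and $\bv_{i+1}=\bv_i+\bu_{t_i}$. We let $\Term$ be the first $i$ with $\bv_i\not\ge\vec0$, or $\infty$ if there is none. Computations formally continue after $\Term$. A \emph{strategy} $\sigma$ maps each finite computation ending in a non-deterministic state $p$ to a distribution on $\Out(p)$. With an initial configuration $p\bv$, it determines a probability measure $\prob^\sigma_{p\bv}$.

An \emph{end component} (EC) is a strongly connected subgraph that has at least one transition and contains all of $\Out(p)$ for each of its probabilistic states $p$. The maximal ones (MECs) are pairwise disjoint and computable in polynomial time~\cite[Section~10.6]{BK08}. We write $T_B$ for the set of transitions of a MEC $B$. A strongly connected $\A$ is its own only MEC. We call $\A$ \emph{DAG-like} if no two distinct MECs are reachable from each other.

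\subsection{Asymptotic Estimates for VASS MDPs}

For a random time $\rho\le\Term$, put
\[
\calC^\rho[c]=\sup\{\bv_i(c)\mid i<\rho\},\qquad \calT^\rho[t]=|\{i<\rho\mid t_i=t\}|,
\]
where $\sup\emptyset=0$. The \emph{termination}, \emph{counter} and \emph{transition complexities} are $\calL=\Term$, $\calC[c]=\calC^{\Term}[c]$ and $\calT[t]=\calT^{\Term}[t]$. Note that $\calL=\sum_t\calT[t]$.

\begin{definition}[\cite{AK23,A26}]
Let $\F$ be one of these complexities. A function $f$ is an \emph{upper asymptotic estimate} of $\F$ if $\prob^\sigma_{p\vec n}[\F\ge f(n^{1+\varepsilon})]\to0$ for all $\varepsilon>0$, $p$ and $\sigma$. It is a \emph{lower asymptotic estimate} if for each $\varepsilon>0$ there are $p$ and $\sigma$ with $\prob^\sigma_{p\vec n}[\F\ge f(n^{1-\varepsilon})]\to1$.
\end{definition}

We prove upper bounds in a stronger form, which is easier to compose. For a random variable $F$, write $F=\OP(n^a)$ if for every $\delta>0$ there is $K$ such that
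\[
\prob^\sigma_{p\bv}[F>Kn^a]\le\delta\qquad\text{for all $n\ge1$, $p$, $\sigma$ and $\vec0\le\bv\le\vec n$.}
\]
If $\F=\OP(n^a)$ with $a>0$, then $n^a$ is an upper asymptotic estimate of $\F$.

\subsection{Standard Tools}

Besides basic martingale theory and polynomial-time linear programming, we use three textbook facts.
\begin{description}
\item[Farkas' lemma~{\cite[Section~7.3]{S86}}.] Let $\mathbf g,\mathbf m_1,\dots,\mathbf m_s\in\R^J$. If no non-negative combination of the $\mathbf m_i$ is $\ge\mathbf g$, then some $\br\ge\vec0$ satisfies $\br\cdot\mathbf m_i\le0$ for all $i$ and $\br\cdot\mathbf g>0$.
\item[Excursions~{\cite[Section~1.7]{N97}}.] In a finite irreducible Markov chain with positive invariant measure $\mu$, an \emph{excursion} from $p$ is a run from $p$ up to the first return to $p$. Its expected number of steps taken from $q$ is $\mu(q)/\mu(p)$.
\item[Bernstein's inequality~{\cite[Theorem~2.8.1]{V18}}.] For all $\lambda,\delta>0$ there is $\eta>0$ with the following property. If $Z_1,\dots,Z_m\ge0$ are i.i.d.\ and $\prob[Z_1>z]\le\lambda\exp(-z/\lambda)$ for all $z\ge0$, then $\prob\big[|\sum_iZ_i-m\E Z_1|>\delta m\big]\le2\exp(-\eta m)$.
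\end{description}

\section{Polynomiality of VASS MDPs}

\begin{theorem}\label{thm-main}
Let $\A$ be a VASS MDP with $w$ MECs, and let $k=3^{wd+|T|}$. For each $\F\in\{\calL,\calC[c],\calT[t]\}$, exactly one of the following holds.
\begin{description}
\item[(Poly)] Every superpolynomial function is an upper asymptotic estimate of $\F$. If $\A$ is DAG-like, then so is $n^{2k}$, and for $\F=\calC[c]$ so is $n^k$.
\item[(Exp)] There are $\gamma>0$, $p$ and $\sigma$ with $\liminf_{n\to\infty}\prob^\sigma_{p\vec n}[\F\ge2^{\gamma n}]>0$.
\end{description}
Suppose that $\F=\calL$ or that $\A$ is strongly connected. Then the probability in \textup{(Exp)} can be made $1-2^{-\Omega(n)}$, so $2^n$ and hence $2^{\sqrt n}$ are lower asymptotic estimates of $\F$. Moreover, which case holds is then decidable in polynomial time.
\end{theorem}

The cases exclude each other, because $n^{\log n}$ is superpolynomial. Sections~\ref{sec-sc} and~\ref{sec-lower} prove the theorem for strongly connected systems, and Section~\ref{sec-general} treats the general case.

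The main theorem of~\cite{A26} asserts the lower estimate $2^{\sqrt n}$ and the polynomial-time decision for all $\A$ and all $\F$. Theorem~\ref{thm-main} contains that assertion, except for $\calC[c]$ and $\calT[t]$ in systems that are not strongly connected. The exception cannot be removed.

\begin{lemma}\label{lem-limits}
For $\F=\calC[c]$ and for $\F=\calT[t]$, the following hold.
\begin{enumerate}
\item There is a DAG-like VASS MDP in which \textup{(Poly)} fails and $2^{\sqrt n}$ is not a lower asymptotic estimate of $\F$.
\item Deciding \textup{(Exp)} is NP-hard, even for DAG-like systems without probabilistic states.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take counters $x,c$. A non-deterministic state $p$ has a loop incrementing $x$ and a transition to a probabilistic state $q$. From $q$ we move to $q_1$ or $q_2$, each with probability $\frac12$. The only transition from $q_1$ is a loop $t$ that decrements $x$ and increments $c$. The only transition from $q_2$ is a loop. All other updates are zero.

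Looping $2^n$ times in $p$ and then leaving gives $\F\ge2^n$ with probability $\frac12$, so (Poly) fails. But $\F>2n$ requires starting in $p$ and reaching $q_1$. This has probability at most $\frac12$ under every strategy.

(2) Given a CNF formula, take a counter $c$ and one counter per clause. For each variable in turn, the computation moves to one of two states, which represent its two literals. The state of a literal has a loop incrementing the counters of all clauses that contain it. A final state has a loop $t$ that decrements all clause counters and increments $c$. A satisfying assignment lets a strategy achieve $\F\ge2^n$. If there is none, every computation leaves some clause counter without increments, so $\F\le2n$.
\end{proof}

\section{Strongly Connected VASS MDPs}\label{sec-sc}

\begin{theorem}\label{thm-sc}
Let $\A$ be strongly connected and $k=3^{d+|T|}$. One can compute in polynomial time sets $D\subseteq C$ and $S\subseteq T$ such that:
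\begin{itemize}
\item $\calC[c]=\OP(n^k)$ for $c\in D$, and $\calT[t]=\OP(n^{2k})$ for $t\notin S$;
\item under some strategy and from some initial state, all remaining $\calC[c]$ and $\calT[t]$ are $2^{\Omega(n)}$ with probability $1-2^{-\Omega(n)}$.
\end{itemize}
\end{theorem}

The definitions and lemmas leading to this theorem do not assume strong connectivity, so that we can reuse them in Section~\ref{sec-general}.

\subsection{Multi-components}

A \emph{choice} is a vector $\alpha\in\R^T$ of one of two forms: $\one_t$ for a transition $t$ leaving a non-deterministic state, or $\sum_{t\in\Out(p)}P(t)\one_t$ for a probabilistic state $p$. The supports of the choices partition $T$. Under any strategy, the next transition is drawn from a convex combination of choices.

The \emph{effect} of $\by\in\R^T$ is $\Delta(\by)=\sum_t\by(t)\bu_t$, so $|\Delta(\by)(c)|\le U\|\by\|$. We call $\by$ a \emph{circulation} if $\by(\In(q))=\by(\Out(q))$ for all $q$. Its entries may have either sign. A \emph{multi-component} is a circulation that is a non-negative combination of choices.

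\subsection{Ranking Functions and the Algorithm}

The algorithm maintains a \emph{pair} $(D,S)$, where $D\subseteq C$ and $S\subseteq T$ is a union of supports of choices. Informally, $D$ holds the counters that are already bounded, and $S$ the transitions that are not yet bounded. The \emph{regions} are the connected components of the undirected graph with vertices $Q$ and edges $S$. Let $[p]$ be the region of $p$, and let $\by|_E$ be the restriction of $\by\in\R^S$ to the transitions of a region $E$.

We give each region its own copy of each counter in $D$. Formally, let
\[
J=Q\ \cup\ (C\setminus D)\ \cup\ \{(c,E)\mid c\in D,\ E\text{ a region}\}.
\]
Encode a configuration $p\bv$ as the vector $\langle p\bv\rangle\in\R^J$ with entry $1$ at $p$, entry $\bv(c)$ at $c\notin D$, entry $\bv(c)$ at $(c,[p])$ for $c\in D$, and zeros elsewhere. A transition $t\in S$ stays in its region. It therefore adds $M\one_t$ to the encoding, where $M\colon\R^S\to\R^J$ is the linear map
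\[
(M\by)(q)=\by(\In(q))-\by(\Out(q)),\quad (M\by)(c)=\Delta(\by)(c),\quad (M\by)(c,E)=\Delta(\by|_E)(c).
\]
The entries of $M\by$ at the states sum to zero. Hence
\begin{equation}\label{eq-circ}
M\by\ge\vec0\quad\text{implies that $\by$ is a circulation.}
\end{equation}

\begin{definition}
A \emph{ranking function} for $(D,S)$ is a vector $\br\ge\vec0$ in $\R^J$ with $\br\cdot M\alpha\le0$ for every choice $\alpha$ in $S$. The \emph{rank} of $p\bv$ is $\br\cdot\langle p\bv\rangle$. The \emph{refinement} $(D',S')$ of $(D,S)$ by $\br$ is obtained as follows:
\begin{itemize}
\item add to $D$ every $c\notin D$ with $\br(c)>0$;
\item remove from $S$ the support of every choice containing a transition $t$ with $\br\cdot M\one_t\ne0$.
\end{itemize}
A pair is \emph{stable} if no refinement changes it.
\end{definition}

The algorithm refines the given pair until it is stable. This takes at most $d+|S|$ refinements. To find a useful $\br$, we add to the defining inequalities one of the constraints $\br(c)\ge1$, $\br\cdot M\one_t\ge1$ or $\br\cdot M\one_t\le-1$, trying them in a fixed order. These are at most $d+2|T|$ linear programs of polynomial size, so the algorithm runs in polynomial time.

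\subsection{Polynomial Upper Bounds}

Let $\rho\le\Term$ be a random time. A pair $(D,S)$ has \emph{degree $a$ within $\rho$} if $\calC^\rho[c]=\OP(n^a)$ for all $c\in D$ and $\calT^\rho[t]=\OP(n^{2a})$ for all $t\notin S$.

\begin{lemma}\label{lem-upper}
If $(D,S)$ has degree $a\ge1$ within $\rho$, then its refinement $(D',S')$ by any ranking function $\br$ has degree $3a$ within $\rho$.
\end{lemma}
\begin{proof}
Put $\xi_i=\br\cdot M\one_{t_i}$ if $t_i\in S$, and $\xi_i=0$ otherwise. Let $W_i=\xi_0+\dots+\xi_{i-1}$. Write $\E_i$ and $\prob_i$ for conditioning on the history up to $p_i\bv_i$. Every choice gives $\xi_i$ a non-positive mean, and every removed choice gives it a positive second moment. So there is a constant $\kappa$ with
\[
|\xi_i|\le\kappa,\qquad \E_i[\xi_i]\le0,\qquad \kappa\,\E_i[\xi_i^2]\ge\prob_i[t_i\in S\setminus S'].
\]

Fix $0<\delta<1$. The constants below may depend on $\delta$, but not on $n$, the strategy or the initial configuration. With probability at least $1-\delta$, before time $\rho$ the counters in $D$ are $O(n^a)$ and only $O(n^{2a})$ steps use transitions outside $S$. Each such step raises the rank by $O(n^a)$, because only the counters in $D$ have weights that depend on the region. Every other step changes the rank by $\xi_i$, and the initial rank is $O(n)$. Thus there is a number $\Lambda=O(n^{3a})$, $\Lambda\ge\kappa$, such that with probability at least $1-\delta$,
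\begin{equation}\label{eq-rank}
0\le\br\cdot\langle p_i\bv_i\rangle\le W_i+\Lambda\qquad\text{for all }i<\rho.
\end{equation}

Let $\tau$ be the first time at which $W_i\notin[-\Lambda,\Lambda/\delta]$. The process $W_{\min(i,\tau)}+2\Lambda$ is a non-negative supermartingale starting at $2\Lambda$. Hence $W$ leaves the interval through its upper end with probability at most $2\delta$.

Next let $Z_i=\Lambda/\delta-W_i$. For $i<\tau$ we have $Z_i\ge0$, and therefore
\[
\E_i[Z_{i+1}^2]-Z_i^2=-2Z_i\,\E_i[\xi_i]+\E_i[\xi_i^2]\ge\prob_i[t_i\in S\setminus S']/\kappa .
\]
Since $|Z_{\min(i,\tau)}|\le3\Lambda/\delta$, summing shows that the expected number of $i<\tau$ with $t_i\in S\setminus S'$ is at most $9\kappa\Lambda^2/\delta^2$. By Markov's inequality, this number exceeds $9\kappa\Lambda^2/\delta^3$ with probability at most $\delta$.

Discard these three exceptional events, of total probability at most $4\delta$. By~\eqref{eq-rank}, $W$ does not leave the interval through its lower end before $\rho$, so $\tau\ge\rho$. Hence each $t\in S\setminus S'$ is used $O(\Lambda^2)=O(n^{6a})$ times before $\rho$. For $c\in D'\setminus D$ and $i<\rho$, \eqref{eq-rank} gives $\br(c)\bv_i(c)\le\Lambda/\delta+\Lambda=O(n^{3a})$. The bounds for $c\in D$ and $t\notin S$ hold by assumption.
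\end{proof}

\section{Lower Asymptotic Estimate $2^n$}\label{sec-lower}

This section shows that whatever a stable pair leaves unbounded can be made exponential.

\begin{lemma}\label{lem-pump}
Let $(D,S)$ be stable, with $\emptyset\ne S\subseteq T_B$ for a MEC $B$. There is a state $p$ of $B$ such that the following holds for every sufficiently small $\gamma>0$. From any $p\bv$ with $\bv\ge\vec n$, some strategy produces with probability $1-2^{-\Omega(n)}$ a computation of length at most $2^{\gamma n}$ that
\begin{itemize}
\item returns to $p$ and keeps every counter at least $n/2$,
\item uses every $t\in S$ at least $2^{\Omega(n)}$ times, and
\item ends with every counter $c\notin D$ at least $2^{\Omega(n)}$.
\end{itemize}
The implicit constants depend only on $\A$ and $\gamma$.
\end{lemma}

Section~\ref{sec-dual} supplies a flow to follow and a way of compensating deviations from it. Section~\ref{sec-block} shows how to follow a flow. The strategy is defined in Section~\ref{sec-strategy} and analysed in Section~\ref{sec-analysis}.

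\subsection{Compensating Errors}\label{sec-dual}

\begin{lemma}\label{lem-dual}
Let $(D,S)$ be stable.
\begin{enumerate}
\item There is a multi-component $\bx\in\R^S$ with all entries at least $1$, such that $\Delta(\bx)(c)\ge1$ for $c\notin D$, and $\Delta(\bx|_E)(c)\ge0$ for $c\in D$ and all regions $E$. In particular, every region containing a transition is an EC, and $S=\emptyset$ implies $D=C$.
\item There is a constant $K$ such that for every circulation $\be$ supported in a region $E$, some multi-component $\bz(\be)$ supported in $E$ satisfies
\[
\|\bz(\be)\|\le K\|\be\|\qquad\text{and}\qquad\Delta\big(\be+\bz(\be)\big)(c)\ge0\ \text{ for all }c\in D.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi\in\R^J$ be the indicator vector of $C\setminus D$, and let $\by\in\R^S$ be arbitrary. By stability, every ranking function $\br$ has $\br\cdot\chi=0$ and $\br\cdot M\by=0$. Apply Farkas' lemma to $\mathbf g=\chi-M\by$ and the vectors $M\alpha$, where $\alpha$ ranges over the choices in $S$. It yields a non-negative combination $\bz$ of these choices with
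\begin{equation}\label{eq-farkas}
M(\by+\bz)\ge\chi .
\end{equation}

(1) Let $\by$ be a multiple of the sum of all choices in $S$, large enough that its entries are at least $1$. Put $\bx=\by+\bz$. By~\eqref{eq-circ} this is a multi-component, and~\eqref{eq-farkas} gives the stated effects. Every edge in the support of a non-negative circulation lies on a cycle within that support, so the regions are strongly connected. As $S$ is a union of supports of choices, the regions containing a transition are ECs. If $S=\emptyset$, then~\eqref{eq-farkas} reads $\vec0\ge\chi$, so $D=C$.

(2) Let $\bz_t^{\pm}$ satisfy~\eqref{eq-farkas} for $\by=\pm\one_t$, and let $K$ bound the norms of these finitely many vectors. Put $\bz=\sum_t|\be(t)|\,\bz_t^{\pm}$, using for each $t$ the sign of $\be(t)$. Then $\|\bz\|\le K\|\be\|$ and $M(\be+\bz)\ge\vec0$. By~\eqref{eq-circ}, $\be+\bz$ is a circulation, so $\bz$ is a multi-component. Its restriction $\bz(\be)=\bz|_E$ is one too. The required inequality is the entry $(c,E)$ of $M(\be+\bz)\ge\vec0$.
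\end{proof}

\subsection{Iterating Multi-Components}\label{sec-block}

\begin{lemma}\label{lem-block}
Fix an EC $E$, a state $p$ of $E$, and constants $R,\delta>0$. Let $N$ be a large integer. Let $X$ be a multi-component supported in $E$, with $\|X\|\le RN$ and $X(t)\ge N$ for all transitions $t$ of $E$. Then some strategy almost surely performs a closed walk from $p$ in $E$, whose vector $Y$ of transition counts satisfies
\[
\prob\big[\|Y-X\|>\delta N\big]\le2^{-\Omega(N)}.
\]
The implicit constant does not depend on $X$.
\end{lemma}
\begin{proof}
Put $\mu(q)=X(\Out(q))$, and leave each state $q$ of $E$ along $t$ with probability $X(t)/\mu(q)$. At probabilistic states this equals $P(t)$, because $X$ is a combination of choices. We obtain an irreducible Markov chain. The measure $\mu$ is invariant, because $X$ is a circulation.

Perform $\nu=\lfloor\mu(p)\rfloor$ excursions from $p$, and note that $N\le\nu\le RN$. The expected count vector of one excursion is $X/\mu(p)$. Hence $\|\E Y-X\|\le\|X\|/\mu(p)\le R$.

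All transition probabilities are at least $1/R$. So from any state, $p$ is hit within $|Q|$ steps with probability at least $R^{-|Q|}$. The length of an excursion therefore has an exponential tail, uniformly in $X$. The excursions are i.i.d., so Bernstein's inequality applies to each entry of $Y$. With probability $1-2^{-\Omega(N)}$, every entry is within $\delta\nu/(2R|T|)$ of its mean. In that case $\|Y-X\|\le\delta N/2+R\le\delta N$.
\end{proof}

We call this walk a \emph{block} with \emph{target} $X$. Its \emph{error} $\be=Y-X$ is a circulation supported in $E$. The block is \emph{good} if $\|\be\|\le\delta N$.

\subsection{Witness Strategy}\label{sec-strategy}

Let $(D,S)$ and $B$ be as in Lemma~\ref{lem-pump}, and take $\bx$ and $K$ from Lemma~\ref{lem-dual}. Let $E_1,\dots,E_s$ be the regions that contain a transition. They lie in $B$. Fix a state $q_j$ in each $E_j$, and put $\bx_j=\bx|_{E_j}$ and $p=q_1=q_{s+1}$. Set
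\[
R=\|\bx\|+1,\qquad V=U(R+1),\qquad \delta=\frac1{2sU(K+1)},\qquad N=\Big\lfloor\frac n{6sV}\Big\rfloor .
\]

\noindent\textbf{Blocks.} Every block in $E_j$ starts at $q_j$ and has the target
\[
X=N\bx_j+\bz(\be),
\]
where $\be$ is the error of the previous block in $E_j$. If there is no previous block, or it was not good, the target is $N\bx_j$. Since $\|\bz(\be)\|\le K\delta N\le N$, Lemma~\ref{lem-block} applies to every target. A good block has at most $(R+1)N$ steps, so during it no counter moves by more than $VN$.

\smallskip\noindent\textbf{Rounds.} The strategy plays $m=\lfloor\gamma n/2\rfloor$ rounds. Define
\[
h_0=0,\qquad b_i=1+\Big\lfloor\frac{h_{i-1}}{2sV}\Big\rfloor,\qquad h_i=h_{i-1}+b_i .
\]
In round $i$ it does the following for $j=1,\dots,s$. It plays $b_i$ blocks in $E_j$, and then \emph{travels} to $q_{j+1}$ by choosing uniformly among the available transitions of $B$. After round $i$, each region has thus seen $h_i$ blocks. The recurrence gives
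\begin{equation}\label{eq-growth}
\big(1+\tfrac1{2sV}\big)^{m-1}\le h_m<2^m .
\end{equation}

\subsection{Analysis of the Strategy}\label{sec-analysis}

\begin{proof}[Proof of Lemma~\ref{lem-pump}]
There are fewer than $s2^{\gamma n/2}$ blocks. Given the past, each fails to be good with probability $2^{-\Omega(n)}$, where the constant does not depend on $\gamma$. The travel times of the $m$ rounds are i.i.d.\ with an exponential tail and some mean $\theta$. By Bernstein's inequality, their sum exceeds $(\theta+1)m$ with probability $2^{-\Omega(n)}$. So for small $\gamma$, with probability $1-2^{-\Omega(n)}$,
\begin{center}
all blocks are good, and travelling takes at most $N$ steps in total.
\end{center}
Assume this event. The rest of the argument is deterministic.

If the first $h\ge1$ blocks in $E_j$ have errors $\be_1,\dots,\be_h$, then their count vectors sum to
\begin{equation}\label{eq-telescope}
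hN\bx_j+\sum_{i<h}\big(\be_i+\bz(\be_i)\big)+\be_h .
\end{equation}

\emph{Counters $c\in D$.} By Lemma~\ref{lem-dual}, every term of~\eqref{eq-telescope} except $\be_h$ has a non-negative effect on $c$. So at any moment, the completed blocks of all regions together have cost at most $sU\delta N\le N$. The current block costs at most $VN$, and travelling costs at most $UN$. Hence $c$ is always at least $n-3VN\ge n/2$.

\emph{Counters $c\notin D$.} The terms of~\eqref{eq-telescope} after the first have total norm at most $h(K+1)\delta N$. So the effect of~\eqref{eq-telescope} on $c$ is at least $hN\big(\Delta(\bx_j)(c)-\frac1{2s}\big)$. Sum over $j$ and use $\Delta(\bx)(c)\ge1$. It follows that the blocks of the first $i$ rounds raise $c$ by at least $h_iN/2$. Throughout round $i$, the value of $c$ is therefore at least
\[
n-UN+h_{i-1}N/2-sb_iVN\ \ge\ n-UN-sVN\ \ge\ n/2 .
\]

After round $m$ we are in $p$, and each $c\notin D$ is at least $h_mN/2$. Each $t\in S$ has been used at least $h_m(1-\delta)N\ge h_mN/2$ times. By~\eqref{eq-growth}, this quantity is $2^{\Omega(n)}$. The total length is at most $N+s2^m(R+1)N\le2^{\gamma n}$ for large $n$.
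\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sc}]
Run the algorithm from $(\emptyset,T)$, which vacuously has degree $1$ within $\Term$. By Lemma~\ref{lem-upper}, the resulting stable pair $(D,S)$ has degree $3^{d+|T|}$. If $S=\emptyset$, then $D=C$ by Lemma~\ref{lem-dual} and nothing remains. Otherwise apply Lemma~\ref{lem-pump}. A single strategy serves all $n$, since it can read $n$ from the initial configuration.
\end{proof}

\section{DAG-like and Non DAG-like VASS MDPs}\label{sec-general}

Now let $\A$ be arbitrary. Let $G$ be the number of steps, in the whole infinite computation, that use a transition belonging to no MEC.

\begin{lemma}\label{lem-outside}
$G=\OP(1)$.
\end{lemma}
\begin{proof}
Run the algorithm from $(\emptyset,T)$ in the system $\A-C$, which has no counters and never terminates. Let $(\emptyset,S)$ be the result. By Lemma~\ref{lem-dual}, every transition in $S$ belongs to an EC. By Lemma~\ref{lem-upper}, all other transitions are used $\OP(n^a)$ times for some $a$. Without counters, we may take $n=1$.
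\end{proof}

A \emph{type} is a sequence $\beta=B_1\dots B_m$ of MECs, $m\ge1$, in which each $B_{\ell+1}$ differs from $B_\ell$ and is reachable from it. If $G<\infty$, then the MECs visited by a computation, with consecutive repetitions merged, form a type of length at most $G+1$.

Given $\beta$, put $H_0=\emptyset$. For $\ell=1,\dots,m$, run the algorithm in $\A-H_{\ell-1}$ from $(\emptyset,T_{B_\ell})$. Call the result $(D_\ell,S_\ell)$, and put $H_\ell=C\setminus D_\ell$. Then $H_\ell\supseteq H_{\ell-1}$, with equality if $S_\ell=\emptyset$ by Lemma~\ref{lem-dual}. We say that $\beta$ \emph{pumps}
\[
\calC[c]\ \text{ if }c\in H_m,\qquad \calT[t]\ \text{ if $t$ is in some }S_\ell,\qquad \calL\ \text{ if some }S_\ell\ne\emptyset .
\]
Finally, let $k_B=3^{d+|T_B|}$ and $k_\beta=k_{B_1}\cdots k_{B_m}$.

\begin{lemma}\label{lem-type}
Let $I_\beta$ be the indicator of the computations of type $\beta$. If $\beta$ does not pump $\F$, then $I_\beta\F=\OP(n^{2k_\beta})$. If moreover $\F=\calC[c]$, then $I_\beta\F=\OP(n^{k_\beta})$.
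\end{lemma}
\begin{proof}
First consider one MEC $B$, in any system $\A-H$. Let $\rho$ be the minimum of $\Term$ and the first time the computation is in a MEC other than $B$. Every transition used before $\rho$ belongs to $B$ or to no MEC. By Lemma~\ref{lem-outside}, the pair $(\emptyset,T_B)$ has degree $1$ within $\rho$. By Lemma~\ref{lem-upper}, the stable pair computed from it has degree $k_B$ within $\rho$. This covers computations that leave $B$ and re-enter it, which can happen even in a DAG-like system.

Now let $\rho_0=0$. Let $\rho_\ell$ be the minimum of $\Term$ and the first time $\ge\rho_{\ell-1}$ at which the computation is in a MEC other than $B_\ell$. Put $a_\ell=k_{B_1}\cdots k_{B_\ell}$, with $a_0=1$. We claim that within $\rho_\ell$, the counters outside $H_\ell$ are $\OP(n^{a_\ell})$, and the transitions outside $S_1\cup\dots\cup S_\ell$ are used $\OP(n^{2a_\ell})$ times.

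The claim is trivial for $\ell=0$. Assume it for $\ell-1$, and fix $\delta>0$. If $\rho_{\ell-1}=\Term$, nothing further is counted. Otherwise, except with probability $\delta$, the counters outside $H_{\ell-1}$ lie in $[0,n']$ at time $\rho_{\ell-1}$, for some bound $n'=O(n^{a_{\ell-1}})$. Condition on the history up to this stopping time. The remainder is a computation of $\A-H_{\ell-1}$ under some strategy, and deleting counters can only postpone termination. The bounds of the first paragraph are uniform in the strategy and the initial configuration. Applying them to $B_\ell$, with $n'$ in place of $n$, proves the claim for $\ell$.

On computations of type $\beta$ we have $\rho_m=\Term$. The lemma follows, using $\calL=\sum_t\calT[t]$ for $\F=\calL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For strongly connected $\A$, the theorem follows from Theorem~\ref{thm-sc} and $\calL=\sum_t\calT[t]$. In general we distinguish three cases.

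\smallskip\noindent\textbf{No type pumps $\F$.} Fix $\delta>0$. By Lemma~\ref{lem-outside}, there is a finite set of types, independent of $n$ and the strategy, that contains the type of the computation with probability at least $1-\delta$. Apply Lemma~\ref{lem-type} to each of them and take a union bound. With probability at least $1-2\delta$ we get $\F\le Kn^{2a}$, and $\F\le Kn^a$ for $\F=\calC[c]$. Here $a$ is the largest $k_\beta$ in the set, and $K$ does not depend on $n$.

A superpolynomial function eventually exceeds this bound, and $\delta$ was arbitrary. So it is an upper asymptotic estimate. If $\A$ is DAG-like, no MEC occurs twice in a type, and hence $a\le3^{wd+|T|}=k$ for every $\delta$. Thus (Poly) holds.

\smallskip\noindent\textbf{Some type pumps $\F=\calL$.} Take the least $\ell$ with $S_\ell\ne\emptyset$. Then $H_{\ell-1}=\emptyset$, so the one-element type $B_\ell$ already pumps $\calL$. Lemma~\ref{lem-pump} applies in $\A$ itself and gives $\calL\ge2^{\Omega(n)}$ with probability $1-2^{-\Omega(n)}$. This also shows that the case for $\calL$ is decided by running the algorithm once on each MEC, which takes polynomial time.

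\smallskip\noindent\textbf{Some type $\beta$ pumps $\F=\calC[c]$ or $\F=\calT[t]$.} We start in $B_1$ and process $\ell=1,\dots,m$. We maintain the following invariant with probability bounded away from zero. After stage $\ell$, the computation has not terminated, all counters are $\Omega(n)$, those in $H_\ell$ are $2^{\Omega(n)}$, and each transition in $S_1\cup\dots\cup S_\ell$ has been used $2^{\Omega(n)}$ times.

If $S_\ell=\emptyset$, stage $\ell$ does nothing. Otherwise, follow a fixed path to the state $p$ that Lemma~\ref{lem-pump} provides for $(D_\ell,S_\ell)$ in $\A-H_{\ell-1}$. This succeeds with a constant positive probability and changes the counters by a constant. Then play the strategy of that lemma. Choose its $\gamma$ so small that the permitted number of steps cannot use up half of any counter in $H_{\ell-1}$, which is possible because these counters are $2^{\Omega(n)}$. This preserves the invariant. For $\ell=m$ it gives (Exp).
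\end{proof}

\begin{remark}
The argument of~\cite{A26} for general systems considers two situations: all MECs are polynomial, or $\F$ is already large inside a single MEC. Our proof recovers the conclusions of~\cite{A26} in both, for every $\F$. In the first, no type pumps anything, so (Poly) holds. In the second, a one-element type pumps $\F$, and Lemma~\ref{lem-pump} gives probability $1-2^{-\Omega(n)}$. The system in Lemma~\ref{lem-limits}(1) falls under neither.
\end{remark}

\section{Conclusion}

The dichotomy for VASS MDPs reduces to a single alternative. Either a ranking function bounds a further counter or transition polynomially, or every random error can be compensated at proportional cost. In the second case, compensating after each block of $\Theta(n)$ steps gives the lower bound $2^{\Omega(n)}$, the same as for VASS without probabilities. It would be interesting to know whether a similar scheme also gives a short proof of the exact polynomial degrees obtained in~\cite{A25}.

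\end{document}
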